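\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdz}{\mathbb{R}^d_0}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Relativistic operators with critical potentials: a short proof]
{A short proof of the heat kernel estimates for relativistic stable
operators with critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the sharp bounds of Jakubowski, Kaleta and Szczypkowski for the
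heat kernel of the relativistic stable operator with a Hardy potential. The
proof rests on one family of explicit test functions. It does not use the
corresponding theorem for the fractional Laplacian, which it yields as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\in\NN$ and real numbers $0<\alpha<2\wedge d$ and $0<\delta<d-\alpha$.
The subject of this note is the Schr\"odinger operator
$-(-\Delta+1)^{\alpha/2}+V_\delta$ with the Hardy potential
\begin{equation}\label{eq:Vdelta}
V_\delta(x)=\frac{2^{\alpha/2}\,\Gamma(\frac{d-\delta}{2})}
{\Gamma(\frac{d-\delta-\alpha}{2})}\,
\frac{K_{\frac{\delta+\alpha}{2}}(|x|)}{K_{\frac{\delta}{2}}(|x|)}\,
|x|^{-\alpha/2},\qquad x\in\Rdz:=\Rd\setminus\{0\},
\end{equation}
where $K_\mu$ is the modified Bessel function of the second kind. Near the
origin $V_\delta$ is asymptotic to $\kappa_\delta|x|^{-\alpha}$, where
\begin{equation}\label{eq:kappa}
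\kappa_\beta:=\frac{2^\alpha\,\Gamma(\frac{\beta+\alpha}{2})\,
\Gamma(\frac{d-\beta}{2})}
{\Gamma(\frac{\beta}{2})\,\Gamma(\frac{d-\beta-\alpha}{2})},
\qquad 0<\beta<d-\alpha.
\end{equation}
The potential is therefore as strong as the kinetic term, and it makes the
heat kernel singular. Jakubowski, Kaleta and Szczypkowski \cite{JKS} found the
exact order of this kernel for bounded times. They start from the theorem of
Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP} on the fractional
Laplacian with Hardy potential and transfer it in several stages. We give a
direct proof. The only heat kernel estimate that we take from the literature is
the one for the operator without a potential.

\subsection{Main results}

Let $p(t,x,y)=p_t(x-y)$ be the heat kernel of $-(-\Delta+1)^{\alpha/2}$. As in
\cite{JKS}, the heat kernel of $-(-\Delta+1)^{\alpha/2}+V$ is the sum $\tp_V$
of the perturbation series, recalled in Subsection~\ref{sub:pert}. The symbol
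$f\approx g$ means that $f/g$ lies between two positive constants. The
following is the main result of \cite{JKS} (Theorem~1.2 there).

\begin{theorem}\label{thm:main}
Let $\delta\in(0,d-\alpha)$, $\sigma=\delta\wedge(d-\alpha-\delta)$ and
$\tp=\tp_{V_\delta}$. Then $\tp$ is jointly continuous on
$(0,\infty)\times\Rdz\times\Rdz$. For each $T>0$,
\begin{equation}\label{eq:main}
\tp(t,x,y)\approx p(t,x,y)\bigl(1+t^{\sigma/\alpha}|x|^{-\sigma}\bigr)
\bigl(1+t^{\sigma/\alpha}|y|^{-\sigma}\bigr),
\qquad t\in(0,T],\ x,y\in\Rdz,
\end{equation}
with constants depending only on $d,\alpha,\delta,T$.
\end{theorem}

Our argument sees only the leading singularity of the potential, so we prove
the following statement. It implies Theorem~\ref{thm:main} for all $\delta$ at
once, see Corollary~\ref{cor:V}.

\begin{theorem}\label{thm:gen}
Let $\sigma\in(0,\frac{d-\alpha}{2}]$. Let $V\ge0$ be a Borel function such
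that, for some $c_0>0$ and $\eps\in(0,\alpha]$,
\begin{equation}\label{eq:V}
\bigl|V(x)-\kappa_\sigma|x|^{-\alpha}\bigr|
\le c_0\bigl(1+|x|^{\eps-\alpha}\bigr),\qquad x\in\Rdz.
\end{equation}
Then $\tp=\tp_V$ is jointly continuous on $(0,\infty)\times\Rdz\times\Rdz$ and
satisfies \eqref{eq:main} for each $T>0$, with constants depending only on
$d,\alpha,\sigma,c_0,\eps,T$.
\end{theorem}

\subsection{Methods}

For a fixed time $t$ put $w(x)=1\vee(t^{1/\alpha}/|x|)$. Both bounds in
\eqref{eq:main} come from one estimate in a single space variable
(Proposition~\ref{prop:key}):
\begin{equation}\label{eq:key-intro}
\frac1t\int_0^t\!\int_{\Rd}\tp(s,x,z)\,w(z)^\gamma p_t(z)\dd z\dd s
\approx w(x)^\sigma p_t(x),\qquad 0\le\gamma<\sigma+\alpha.
\end{equation}
The right-hand side does not depend on $\gamma$, and the average in time lets
$\gamma$ exceed $\sigma$. We use three values of $\gamma$:
\begin{enumerate}
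\item[$(U_1)$] $\gamma=\alpha$ and Duhamel's formula give the upper bound when
$|y|\ge\eta t^{1/\alpha}$, for any fixed $\eta>0$ (Lemma~\ref{lem:away});
\item[$(U_2)$] $\gamma=\sigma+\alpha/2$ shows that the ball of radius
$\eta t^{1/\alpha}$ contributes little to the Chapman--Kolmogorov integral,
which gives the full upper bound (Proposition~\ref{prop:upper});
\item[$(L)$] $\gamma=0$ and the Chapman--Kolmogorov equation give the lower
bound (Proposition~\ref{prop:lower}).
\end{enumerate}

To prove \eqref{eq:key-intro} we test the equation against normalized
integrals $g_\beta$ of $s^{(d-\beta)/\alpha-1}p_s$ over $0<s<t$. An integration
by parts computes the action of the operator on $g_\beta$. These functions
behave like $|x|^{-\beta}$ at the origin and like $p_t$ at infinity, so the
exponential decay needs no separate treatment. For $\beta$ slightly below
$\sigma$ and large $K$, the function $Kg_\sigma-g_\beta$ is a strict
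supersolution near the origin. Its margin absorbs the lower order part of the
potential, also for the critical value $\sigma=\frac{d-\alpha}{2}$.

\subsection{Historical and bibliographical comments}

The study of heat equations with Hardy potentials began with Baras and
Goldstein \cite{BG}. For the Laplacian, sharp kernel bounds up to the critical
constant are due to Milman and Semenov \cite{MS}. For the fractional Laplacian
they were proved in \cite{BGJP}; see \cite{KS} for an approach by
desingularizing weights. The potential \eqref{eq:Vdelta} comes from the
construction of Bogdan, Dyda and Kim \cite{BDK}, and Roncal \cite{Ron} studied
it for $\delta=\frac{d-\alpha}{2}$. Upper bounds for a wider class of L\'evy
operators were deduced from \cite{BGJP} in \cite{JKS2}.

The only earlier proof of Theorem~\ref{thm:main} known to us is that of
\cite{JKS}. Besides \cite{BGJP}, it uses monotonicity theorems for ratios of
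Bessel functions, Kato-type estimates for two singular kernels, and the exact
invariance of a ground state. The range $\delta>\frac{d-\alpha}{2}$ requires a
further comparison there. General criteria for the invariance step were
recently given by Jakubowski and Szczypkowski \cite{JS}. None of these results
is needed below.

We do borrow several ideas. The functions $g_\beta$ are truncations of the time
integrals of \cite{BDK}. Lemma~\ref{lem:dynkin} combines the formulas of Dynkin
and Duhamel as in \cite[Section~3]{BGJP}, \cite[Section~4.2]{JKS} and
\cite{JS}. The limit $\beta\uparrow\sigma$, and the splitting of Duhamel's
integral at distance of order $t^{1/\alpha}$ from the origin, occur in both
\cite{BGJP} and \cite{JKS}. Barriers made of two nearby powers are a familiar
tool for Hardy-type operators; see, for instance, \cite{BGT,CKSV}. Our
contribution is to prove \eqref{eq:key-intro} first, by such a barrier, and to
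derive the whole theorem from it.

\subsection{Notation and organization}

Positive constants $c,C$ may change from line to line. They depend on the
parameters listed in Theorem~\ref{thm:gen}, and on $\gamma$ when it occurs, but
never on $t,x,y$ or the truncation level $n$. A constant $C_\eta$ may also
depend on $\eta$. By $O(f)$ we mean a function of absolute value at most $Cf$.
We write $P_t$ and $\tP_t$ for the integral operators with kernels $p$ and
$\tp$.

Section~\ref{sec:prel} collects elementary facts. We prove
\eqref{eq:key-intro} in Section~\ref{sec:int} and the theorems in
Section~\ref{sec:heat}. Section~\ref{sec:further} records what the proof gives
for related operators.

\section{Preliminaries}\label{sec:prel}

\subsection{Schr\"odinger perturbation}\label{sub:pert}

For a Borel function $q$, non-negative or bounded, let
$\tp_q=\sum_{k\ge0}p^{(k)}$, where $p^{(0)}=p$ and
\[
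p^{(k)}(t,x,y)=\int_0^t\!\int_{\Rd}p^{(k-1)}(s,x,z)\,q(z)\,p(t-s,z,y)
\dd z\dd s .
\]
The following standard facts are consequences of Fubini's theorem, see
\cite{BHJ}. The kernel $\tp_q$ is symmetric in $x,y$ and satisfies the
Chapman--Kolmogorov equation and Duhamel's formula
\begin{equation}\label{eq:duh}
\tp_q(t,x,y)=p(t,x,y)+\int_0^t\!\int_{\Rd}\tp_q(s,x,z)\,q(z)\,p(t-s,z,y)
\dd z\dd s .
\end{equation}
For bounded $q$ and $\lambda\in\R$ we have
$\tp_{q-\lambda}=e^{-\lambda t}\tp_q$.

Given $V\ge0$ and $n\in\NN$, we put $V_n=V\wedge n$ and $\tp_n=\tp_{V_n}$, and
denote the corresponding operators by $\tP^n_t$. Then
$p\le\tp_n\le e^{nt}p$, and $\tp_n\uparrow\tp_V$ by monotone convergence.

\subsection{The relativistic stable kernel}

The function $p_t\ge0$ has Fourier transform $\exp(-t(1+|\xi|^2)^{\alpha/2})$.
Hence $p_t(x)$ is jointly continuous, $\int p_t\le1$, and
\begin{equation}\label{eq:sup}
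p_t(x)\le Ct^{-d/\alpha},\qquad t>0,\ x\in\Rd .
\end{equation}
The L\'evy density is a multiple of
$|x|^{-(d+\alpha)/2}K_{(d+\alpha)/2}(|x|)$, which is comparable to
\[
\nu(x):=|x|^{-d-\alpha}(1+|x|)^{(d+\alpha-1)/2}e^{-|x|}.
\]
By Chen, Kim and Song \cite[Theorem~4.1]{CKS}, for each $T>0$,
\begin{equation}\label{eq:free}
p_t(x)\approx t^{-d/\alpha}\wedge t\nu(x),\qquad t\in(0,T],\ x\in\Rd .
\end{equation}
In particular $\sup_{t>0}p_t(x)$ is locally bounded on $\Rdz$.

\begin{lemma}\label{lem:p}
Let $t\in(0,T]$ and $r=t^{1/\alpha}$.
\begin{enumerate}
\item[(a)] If $|x|\le2r$, then $p_t(x)\approx r^{-d}$. If $|x|\ge r$ and
$0<s\le t$, then $p_s(x)\approx s\nu(x)$.
\item[(b)] If $|z|\le r$ and $t/2\le s\le3t$, then $p_s(x+z)\approx p_t(x)$.
\item[(c)] We have $r^dp_t(x)p_t(y)\le Cp_t(x-y)$. The two sides are
comparable if $|x|\wedge|y|\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a), and (b) with $z=0$, are immediate from \eqref{eq:free}. To finish (b)
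it suffices, by symmetry, to show that $p_t(x+z)\le Cp_t(x)$. For $|x|\le2r$
this follows from (a) and \eqref{eq:sup}. For $|x|>2r$ it follows from
$\nu(x+z)\approx\nu(x)$. Finally, by (b),
\[
Cp_t(x-y)\ge p_{2t}(x-y)\ge\int_{|z|\le r}p_t(x-z)p_t(z-y)\dd z
\ge cr^dp_t(x)p_t(y),
\]
and the last claim follows from (a) and (b).
\end{proof}

\subsection{Analysis of the potential}

We have $\kappa_\beta=\kappa_{d-\alpha-\beta}$. Since $(\log\Gamma)''$ is
strictly decreasing, \eqref{eq:kappa} shows that $\log\kappa_\beta$ is strictly
concave. Therefore
\begin{equation}\label{eq:mono}
\kappa_\beta<\kappa_\sigma\qquad\text{if }\ 0<\beta<\sigma\le\tfrac{d-\alpha}{2}.
\end{equation}
For $\beta\in(0,d)$ we always write $b=(d-\beta)/\alpha$, and we define
\begin{equation}\label{eq:h}
h_\beta(x)=\frac1{\Gamma(b)}\int_0^\infty s^{b-1}p_s(x)\dd s,\qquad
a_\beta=\frac{2^\beta\,\Gamma(\frac\beta2)}
{(4\pi)^{d/2}\,\Gamma(\frac{d-\beta}{2})}.
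\end{equation}
Note that $a_{\beta+\alpha}=\kappa_\beta a_\beta$ for $\beta<d-\alpha$.

\begin{lemma}\label{lem:h}
We have $V_\delta=h_{\delta+\alpha}/h_\delta$. If $\eps\in(0,\alpha]$, then,
uniformly for $\beta$ in compact subsets of $(\eps,d)$,
\begin{equation}\label{eq:h-exp}
h_\beta(x)=a_\beta|x|^{-\beta}+O(|x|^{\eps-\beta}),\qquad x\in\Rdz .
\end{equation}
\end{lemma}

\begin{proof}
The function $h_\beta$ is integrable and continuous on $\Rdz$, and its Fourier
transform is $(1+|\xi|^2)^{-(d-\beta)/2}$. So it is the classical Bessel
kernel:
\[
(4\pi)^{d/2}\,\Gamma(\tfrac{d-\beta}{2})\,h_\beta(x)
=\int_0^\infty s^{-\beta/2-1}e^{-s-|x|^2/(4s)}\dd s
=2\,(2/|x|)^{\beta/2}K_{\beta/2}(|x|).
\]
This gives the first claim. After the substitution $s=|x|^2/(4u)$ the integral
becomes
\[
(2/|x|)^{\beta}\int_0^\infty u^{\beta/2-1}e^{-u}e^{-|x|^2/(4u)}\dd u ,
\]
and \eqref{eq:h-exp} follows from $0\le1-e^{-v}\le v^{\eps/2}$ with
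$v=|x|^2/(4u)$.
\end{proof}

\begin{corollary}\label{cor:V}
The potential $V_\delta$ satisfies \eqref{eq:V} with
$\sigma=\delta\wedge(d-\alpha-\delta)$, $\eps=\alpha\wedge\frac{\delta}{2}$ and
$c_0=c_0(d,\alpha,\delta)$. Thus Theorem~\ref{thm:gen} implies
Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
We have $\kappa_\sigma=\kappa_\delta$, and Lemma~\ref{lem:h} gives
$V_\delta(x)=\kappa_\delta|x|^{-\alpha}(1+O(|x|^\eps))$ near the origin. Away
from the origin $V_\delta$ is bounded, because
$K_\mu(u)\sim\sqrt{\pi/(2u)}\,e^{-u}$ as $u\to\infty$.
\end{proof}

\section{Integral analysis}\label{sec:int}

From now on $V$ is as in Theorem~\ref{thm:gen} and $\tp=\tp_V$. Decreasing
$\eps$ and doubling $c_0$, we may assume that $\eps<\sigma/2$. Then
$[\sigma-\eps,\sigma+\alpha]\subset(\eps,d)$. For $t\in(0,T]$ we put
\[
r=t^{1/\alpha},\qquad w(x)=w_t(x)=1\vee\frac{r}{|x|},\qquad
\theta=\sigma+\alpha-\eps .
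\]
Observe that $\sigma\le\theta<\sigma+\alpha$ and
$w(x)^\sigma\approx1+t^{\sigma/\alpha}|x|^{-\sigma}$. Considering the cases
$|x|\le r$ and $|x|>r$ in \eqref{eq:V}, we get
\begin{equation}\label{eq:tV}
tV=\kappa_\sigma w^\alpha+O(w^{\alpha-\eps}),\qquad\text{so that}\quad
tV\le Cw^\alpha .
\end{equation}
All relations between functions below hold at every point of $\Rdz$.

\subsection{Test functions}

We cut the integral in \eqref{eq:h} at time $t$:
\[
g_\beta=\frac{t^{-b}}{\Gamma(b)}\int_0^ts^{b-1}p_s\dd s,\qquad 0<\beta<d .
\]
For $\beta\in[\sigma-\eps,\sigma]$ we have $b>1$, and we define
\begin{equation}\label{eq:A}
Ag_\beta=\frac1t\Bigl(g_{\beta+\alpha}-\frac{p_t}{\Gamma(b)}\Bigr),\qquad
Lg_\beta=-Ag_\beta+Vg_\beta .
\end{equation}
Integration by parts in $s$ shows that $Ag_\beta$ is
$(-\Delta+1)^{\alpha/2}g_\beta$, which explains the notation. We use
\eqref{eq:A} only as a definition, extended by linearity.

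\begin{lemma}\label{lem:g}
Uniformly for $\beta\in[\sigma-\eps,\sigma]$,
\[
g_\beta\approx w^\beta p_t\qquad\text{and}\qquad
tLg_\beta=(\kappa_\sigma-\kappa_\beta)\,w^\alpha g_\beta+O(w^\theta p_t).
\]
\end{lemma}

\begin{proof}
First let $\beta\in[\sigma-\eps,\sigma+\alpha]$. If $|x|\ge r$, then $w(x)=1$,
and $g_\beta(x)\approx p_t(x)$ by Lemma~\ref{lem:p}(a). In this region both
claims follow from \eqref{eq:tV} and \eqref{eq:A}.

Now let $|x|<r$, so that $p_t(x)\approx r^{-d}$. By \eqref{eq:sup},
$\int_t^\infty s^{b-1}p_s\dd s\le Cr^{-\beta}$. Since $t^{-b}=r^{\beta-d}$,
Lemma~\ref{lem:h} gives
\begin{equation}\label{eq:g-exp}
g_\beta=r^{\beta-d}\bigl(h_\beta+O(r^{-\beta})\bigr)
=r^{-d}\bigl(a_\beta w^\beta+O(w^{\beta-\eps})\bigr).
\end{equation}
Thus $g_\beta\le Cw^\beta p_t$. For the converse inequality, integrate only
over $s\le|x|^\alpha$, where $p_s(x)\approx s|x|^{-d-\alpha}$. This yields
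$g_\beta(x)\ge cr^{\beta-d}|x|^{-\beta}$.

For $\beta\in[\sigma-\eps,\sigma]$, we apply \eqref{eq:g-exp} to $\beta$ and to
$\beta+\alpha$, and we use \eqref{eq:tV}. We obtain
\[
g_{\beta+\alpha}=\kappa_\beta w^\alpha g_\beta+O(w^\theta p_t),\qquad
tVg_\beta=\kappa_\sigma w^\alpha g_\beta+O(w^\theta p_t),
\]
and the second claim follows from \eqref{eq:A}.
\end{proof}

\begin{lemma}\label{lem:dynkin}
Let $g$ be a linear combination of functions $g_\beta$ with
$\beta\in[\sigma-\eps,\sigma]$. For $n\in\NN$, $\lambda\ge0$ and $s>0$,
\begin{equation}\label{eq:dynkin}
g=e^{-\lambda s}\tP^n_sg+\int_0^se^{-\lambda u}\,
\tP^n_u\bigl[\lambda g-Lg+(V-V_n)g\bigr]\dd u .
\end{equation}
\end{lemma}

\begin{proof}
We have $g=\int f(v)p_v\dd v$, where $f$ has bounded variation, vanishes
outside $(0,t)$, and $f(0+)=0$. Formula \eqref{eq:A} says that
$Ag=\int p_v\dd f(v)$, the jump of $f$ at $t$ included. Therefore
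\begin{equation}\label{eq:dynkin0}
\int_0^sP_uAg\dd u=\int\!\int_v^{v+s}p_u\dd u\dd f(v)
=\int_0^\infty\bigl(f(u)-f(u-s)\bigr)p_u\dd u=g-P_sg .
\end{equation}
Let $q=V_n-\lambda$ and $Q_s=e^{-\lambda s}\tP^n_s$. By \eqref{eq:duh},
$Q_s=P_s+\int_0^sQ_uqP_{s-u}\dd u$. Using \eqref{eq:dynkin0} twice, we get
\begin{align*}
Q_sg+\int_0^sQ_vAg\dd v
&=g+\int_0^sQ_u\,q\Bigl[P_{s-u}g+\int_0^{s-u}P_vAg\dd v\Bigr]\dd u\\
&=g+\int_0^sQ_u(qg)\dd u ,
\end{align*}
which is \eqref{eq:dynkin}. All the integrals converge absolutely at
$x\in\Rdz$, because $q$ is bounded, $Q_u\le e^{nu}P_u$ and
$\sup_vp_v(x)<\infty$.
\end{proof}

\subsection{Time averages}

Let
\[
Uf=\frac1t\int_0^t\tP_sf\dd s .
\]

\begin{proposition}\label{prop:key}
If $0\le\gamma<\sigma+\alpha$, then $U(w^\gamma p_t)\approx w^\sigma p_t$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Since $w\ge1$, we may increase $\gamma$ and assume that
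$\theta<\gamma<\sigma+\alpha$. Then
$\beta:=\gamma-\alpha\in(\sigma-\eps,\sigma)$. Let $g=Kg_\sigma-g_\beta$, with a
constant $K$ so large that $g\approx w^\sigma p_t$. By Lemma~\ref{lem:g} and
\eqref{eq:mono}, there are constants $c_1,C_1>0$ such that
\[
-tLg\ge(2c_1w^\gamma-Cw^\theta)\,p_t\ge c_1w^\gamma p_t-C_1g .
\]
In the second inequality we used $\theta<\gamma$ and $p_t\le Cg$. Take $s=t$
and $\lambda=C_1/t$ in \eqref{eq:dynkin}, and drop the non-negative terms
containing $\tP^n_tg$ and $(V-V_n)g$. This leaves
\[
g\ge c_1e^{-C_1}\,\frac1t\int_0^t\tP^n_u(w^\gamma p_t)\dd u .
\]
Letting $n\to\infty$ proves the upper bound.

\emph{Lower bound.} It suffices to treat $\gamma=0$. Let
$\beta\in(\sigma-\eps,\sigma)$. By Lemma~\ref{lem:g} and \eqref{eq:mono}, both
$g_\beta$ and $-tLg_\beta$ are at most $Cw^\theta p_t$, with $C$ independent of
$\beta$. Take $g=g_\beta$ and $\lambda=0$ in \eqref{eq:dynkin} and average over
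$s\in(0,t)$. As $\tp_n\le\tp$, we get
\[
g_\beta\le C\,U(w^\theta p_t)+U\bigl(t(V-V_n)g_\beta\bigr).
\]
We have $tVg_\beta\le Cw^{\beta+\alpha}p_t$, and $U(w^{\beta+\alpha}p_t)$ is
finite by the upper bound. So the last term tends to $0$ as $n\to\infty$, by
dominated convergence. Letting then $\beta\uparrow\sigma$, we obtain
$w^\sigma p_t\le C\,U(w^\theta p_t)$.

For every $N\ge1$ we have $w^\theta\le N^\theta+N^{-\eps/2}w^{\theta+\eps/2}$.
By the upper bound with $\gamma=\theta+\eps/2$,
\[
w^\sigma p_t\le CN^\theta\,Up_t+CN^{-\eps/2}\,w^\sigma p_t .
\]
It remains to choose $N$ so that $CN^{-\eps/2}\le1/2$.
\end{proof}

\section{Heat kernel of
\texorpdfstring{$-(-\Delta+1)^{\alpha/2}+V$}{the perturbed operator}}
\label{sec:heat}

Throughout this section $t\in(0,T]$ and $x,y\in\Rdz$.

\subsection{Upper bound}

\begin{lemma}\label{lem:away}
Let $\eta\in(0,1]$. If $|y|\ge\eta r$, then
$\tp(t,x,y)\le C_\eta\,w(x)^\sigma p_t(x-y)$.
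\end{lemma}

\begin{proof}
Let $B=\{|z|<\eta r/2\}$. By \eqref{eq:tV}, outside $B$ we have
$V\le\lambda:=C\eta^{-\alpha}/t$. Hence \eqref{eq:duh} with $q=V_n-\lambda$
gives, after letting $n\to\infty$,
\[
e^{-\lambda t}\,\tp(t,x,y)\le p_t(x-y)
+\int_0^t\!\int_B\tp(s,x,z)V(z)\,p_{t-s}(z-y)\dd z\dd s .
\]
Let $z\in B$. Then $|z-y|\ge\eta r/2$, so \eqref{eq:free} and
Lemma~\ref{lem:p}(b) give
\[
p_{t-s}(z-y)\le Ct\nu(z-y)\le C_\eta\,p_t(z-y)\le C_\eta\,p_t(y).
\]
Also $tV(z)\le Cr^dw(z)^\alpha p_t(z)$, by \eqref{eq:tV} and
Lemma~\ref{lem:p}(a). By Proposition~\ref{prop:key} and Lemma~\ref{lem:p}(c),
the double integral is at most
\[
C_\eta\,r^dp_t(y)\,U(w^\alpha p_t)(x)
\le C_\eta\,w(x)^\sigma r^dp_t(x)p_t(y)
\le C_\eta\,w(x)^\sigma p_t(x-y).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\tp(t,x,y)\le C\,w(x)^\sigma w(y)^\sigma p_t(x-y)$.
\end{proposition}

\begin{proof}
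Fix $n$, and let $M$ be the least constant such that
\[
\tp_n(t,x,y)\le M\,w_t(x)^\sigma w_t(y)^\sigma p_t(x-y)
\qquad\text{on }(0,T]\times\Rdz\times\Rdz .
\]
Then $M\le e^{nT}<\infty$. We need a bound for $M$ independent of $n$.

Let $\eta\in(0,1]$, $|y|\le r$ and $t/2\le s\le t$. Then $w_s\le w$, and
$p_s(z-y)\approx p_t(z)$ by Lemma~\ref{lem:p}(b). We claim that for all
$z\in\Rdz$,
\[
\tp_n(s,z,y)\le\bigl(C_\eta+C\eta^{\alpha/2}M\bigr)\,
w(y)^\sigma\,w(z)^{\sigma+\alpha/2}p_t(z).
\]
For $|z|\ge\eta r$ this follows from Lemma~\ref{lem:away} and symmetry. For
$|z|<\eta r$ it follows from the definition of $M$, because then
$\eta w(z)>1$. Now we average the Chapman--Kolmogorov equation in time and
apply Proposition~\ref{prop:key} with $\gamma=\sigma+\alpha/2$:
\begin{align*}
\tp_n(t,x,y)
&=\frac2t\int_0^{t/2}\!\int_{\Rd}\tp_n(u,x,z)\,\tp_n(t-u,z,y)\dd z\dd u\\
&\le\bigl(C_\eta+C\eta^{\alpha/2}M\bigr)\,w(y)^\sigma w(x)^\sigma p_t(x).
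\end{align*}
Here $p_t(x)\approx p_t(x-y)$, as $|y|\le r$. The case $|y|>r$ is covered by
Lemma~\ref{lem:away}. Consequently
\[
M\le C_\eta+C\eta^{\alpha/2}M .
\]
Choosing $\eta$ with $C\eta^{\alpha/2}\le1/2$, we get $M\le2C_\eta$, and we let
$n\to\infty$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
We have $\tp(t,x,y)\ge c\,w(x)^\sigma w(y)^\sigma p_t(x-y)$.
\end{proposition}

\begin{proof}
Since $p_{3t}\approx p_t$ and $w_{3t}\approx w_t$, it suffices to bound
$\tp(3t,x,y)$ from below by the right-hand side. If $|x|,|y|>r$, then
$w(x)=w(y)=1$ and we use $\tp\ge p$. Suppose that $|x|\wedge|y|\le r$. For
$s,s'\in(0,t)$, the Chapman--Kolmogorov equation and Lemma~\ref{lem:p}(b),(c)
give
\begin{align*}
\tp(3t,x,y)
&\ge\int_{\Rd}\!\int_{\Rd}\tp(s,x,z)\,p_{3t-s-s'}(z-z')\,\tp(s',z',y)
\dd z\dd z'\\
&\ge cr^d\,\tP_sp_t(x)\,\tP_{s'}p_t(y).
\end{align*}
We average over $s$ and $s'$ and apply Proposition~\ref{prop:key} with
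$\gamma=0$. This yields
\[
\tp(3t,x,y)\ge c\,w(x)^\sigma w(y)^\sigma\,r^dp_t(x)p_t(y),
\]
and $r^dp_t(x)p_t(y)\approx p_t(x-y)$ by Lemma~\ref{lem:p}(c).
\end{proof}

\subsection{Continuity and the end of the proof}

\begin{proof}[Proof of Theorems~\ref{thm:gen} and~\ref{thm:main}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give \eqref{eq:main}. By
Corollary~\ref{cor:V}, only the continuity of $\tp$ remains.

Fix $t_0>0$ and $x_0,y\in\Rdz$; constants may now depend on these. Let
$0<\eta<t_0/2$ and $\tau=t_0-\eta$. For $|t-t_0|<\eta$, Duhamel's formula,
symmetry and the Chapman--Kolmogorov equation give
\[
\tp(t,x,y)=P_{t-\tau}\bigl[\tp(\tau,\cdot,y)\bigr](x)
+\int_0^{t-\tau}P_s\bigl[V\tp(t-s,\cdot,y)\bigr](x)\dd s .
\]
The first term is continuous in $(t,x)$, because $\tp(\tau,\cdot,y)$ is
integrable by \eqref{eq:main}. In the second term,
$V(z)\tp(t-s,z,y)\le C(1+|z|^{-\sigma-\alpha})$. This majorant is bounded for
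$|z|\ge|x_0|/2$. It is integrable over $|z|<|x_0|/2$, where $p_s(x-z)\le C$
provided that $|x-x_0|\le|x_0|/4$. For such $x$ the second term is therefore at
most $C\eta$. Since $\eta$ can be arbitrarily small,
$(t,x)\mapsto\tp(t,x,y)$ is continuous at $(t_0,x_0)$.

Finally, write
\[
\tp(t,x,y)=\int_{\Rd}\tp(t/2,x,z)\,\tp(t/2,y,z)\dd z .
\]
For each $z\in\Rdz$ the integrand is continuous in $(t,x,y)$. Locally
uniformly in $(t,x,y)$, it is at most $C(1+|z|^{-2\sigma})(1+|z|)^{-d-\alpha}$,
which is integrable as $2\sigma<d$. Dominated convergence completes the proof.
\end{proof}

\section{Further consequences}\label{sec:further}

Theorem~\ref{thm:gen} applies to $V=\kappa_\sigma|x|^{-\alpha}$. In particular
it covers the relativistic Coulomb operator up to and including the critical
coupling.

The proof also works for the heat kernel $p^0$ of $-(-\Delta)^{\alpha/2}$ in
place of $p$. Indeed, \eqref{eq:sup} and \eqref{eq:free} hold for $p^0$ with
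$\nu(x)=|x|^{-d-\alpha}$, see \cite{BlG}, and so does Lemma~\ref{lem:p}. The
function $h_\beta$ in \eqref{eq:h} becomes the Riesz kernel
$a_\beta|x|^{-\beta}$, so \eqref{eq:h-exp} holds with no error term.
Sections~\ref{sec:int} and~\ref{sec:heat} then apply without change. We thus
recover the estimates of all four kernels in \cite[Theorem~5.1]{JKS}. For $p^0$
and $V=\kappa_\sigma|x|^{-\alpha}$, scaling extends \eqref{eq:main} to all
$t>0$, which is \cite[Theorem~1.1]{BGJP}.

\end{document}
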